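\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

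\title{Stiffness Comes Free: Cube-root query complexity\\ of log-concave sampling with a Hessian oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sampling counterpart of the accelerated cubic-regularized Newton method and show that its rate is optimal. Let $e^{-f}$ be a log-concave density on $\R^d$ with Poincar\'e constant at most $1$, and let $\nabla^3f$ have Hilbert-Schmidt norm at most $K$. From a warm start, our sampler reaches total variation error $\varepsilon$ with $\tilde O(1+K^{1/3})$ evaluations of $f$, $\nabla f$ and $\nabla^2f$. No upper bound on the Hessian is assumed, and $d$ and $1/\varepsilon$ enter only through logarithms. Conversely, every randomized algorithm with a local oracle needs $\Omega(\min\{d,K^{1/3}/\log K\})$ queries. When only Hessian-vector products are available, the cost is $\tilde O(1+\sqrt\kappa+K^{1/3})$, with $\kappa$ the condition number. The sampler is a reflected proximal chain whose conditional moves follow a Gaussian model built from two independent points. The proof combines a discrete hypocoercivity estimate valid for arbitrarily stiff targets with a doubling scheme that locates the mean of a nearly Gaussian law from a single sample.
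\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f:\R^d\to\R$ be $\alpha$-strongly convex with an $L_H$-Lipschitz Hessian. The number of Hessian queries needed to minimize $f$ is essentially insensitive to the largest eigenvalue of $\nabla^2f$. From distance $R$ to the minimizer it is $(L_HR/\alpha)^{2/7}$ up to logarithms, a rate attained by accelerating the cubic-regularized Newton method \cite{NP06,MS13} and optimal in high dimension \cite{ASS19}. In particular a quadratic is cheap, however ill-conditioned, and the cost is governed by the departure from a quadratic.

Chewi, Le Gouic, Lu, Maunu, Rigollet and Stromme \cite[Section~6]{CLLMRS20} asked for sampling analogues of cubic-regularized Newton, and for accelerated samplers that share the insensitivity of the Newton-Langevin diffusion to conditioning. To our knowledge, all query bounds proved so far for sampling $\mu\propto e^{-f}$ under a third-derivative assumption are polynomial in the condition number or in the dimension, and the optimal rate with a Hessian oracle has been unknown. We determine this rate from a warm start, with the third derivative measured in the Hilbert-Schmidt norm.

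\subsection{The sampler and the main results}

Suppose that $f$ is convex, that $\mu$ has Poincar\'e constant at most $C_P$, and that $\|\nabla^3f\|_\HS\le K$. The scale-invariant parameter is $\kappa_3=KC_P^{3/2}$. Theorem~\ref{thm:main} states that, from a warm start,
\begin{equation}\label{eq:intro}
\tilde O\big(1+\kappa_3^{1/3}\big)
\end{equation}
queries suffice, where $\tilde O$ hides powers of the logarithms of $d$, $1+\kappa_3$, the warmness and the inverse accuracy. Theorem~\ref{thm:lower} states that $\kappa_3^{1/3}$ queries are necessary, up to a logarithm, as soon as $d\ge\kappa_3^{1/3}$. This holds even for an oracle that returns all derivatives. The exponent for sampling is thus $1/3$, whereas for minimization from a fixed distance $R$ it is $2/7$.

The sampler works on pairs $(x,y)$, where $x\sim\mu$ and $y\sim\N(x,h^2I)$, with $h$ of order $K^{-1/3}$ up to logarithms. It alternates two moves. One reflects $y$ through $x$. The other approximately reflects $x$ through its conditional mean given $y$, by running a harmonic oscillator for half a period and correcting it with random bounces. This scheme is due to \cite{CCLZ26,YGC26}, where $h$ must be small compared with the stiffest direction of $f$. Here the oscillator is adapted to a sampled Hessian, and $h$ is limited by the third derivative alone.

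\subsection{Ingredients of the proof}\label{sec:outline}

Rescale so that $h=1$. Let $\nu$ be the law of $x$ given $y$, with potential $F$, mean $m$ and covariance $\Sigma\preceq I$.

\emph{(a) A Gaussian model from two independent points.} The Taylor remainder of $\nabla F$ about one random point contains the trace $\nabla\Delta f$, which can exceed $\|\nabla^3f\|_\HS$ by a factor of order $\sqrt d$. We take the gradient at one sample $x_1$ of $\nu$ and the Hessian at an independent sample $x_2$. The remainder $\nabla F(x)-\nabla F(x_1)-\nabla^2F(x_2)(x-x_1)$ is then bounded by the Poincar\'e inequality, with no dependence on $d$ (Lemma~\ref{lem:model} and \eqref{eq:Gmom}).

\emph{(b) A reversal estimate.} Acceleration requires the reflection of $x$ to be very accurate in the directions $u$ in which the target is nearly flat. Proposition~\ref{prop:reversal} bounds its mean squared error by $\ip u{(I-\Sigma)u}$, up to a negligible term. The difficulty is that a stiff direction which rotates with $x$ can leak into a flat one. Lemma~\ref{lem:soft} controls this leak by a self-bounding argument based on convexity.

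\emph{(c) Hypocoercivity for stiff targets.} Theorem~\ref{thm:hypo} shows that the reversal estimate alone makes the chain relax in $O(\tau)$ steps, where $\tau^2=1+C_P/h^2$. Both $x$ and $y$ are refreshed occasionally, and this is what removes the need for an upper Hessian bound.

\emph{(d) The mean from one sample.} The chain holds one sample $x$ of $\nu$, while (a) needs two more. A Newton step from $x$ is only guaranteed to come within about $\|\nabla^3f\|_\HS\sqrt d$ of $m$, which is too far for rejection sampling. We instead query points on the ellipse through $x$ centred at the current estimate of $m$, at increasing distances from $x$. Each query is still a typical point of $\nu$, and each halves the bound on the error (Lemma~\ref{lem:centre}).

\emph{(e) Hidden facets.} For the lower bound, a Gaussian is confined by order $d$ random walls, smoothed in such a way that $K$ is of order $(d\log d)^3$ and a query exposes $O(1)$ walls on average. An algorithm that has missed most walls cannot turn away from its starting point without crossing one of them.

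\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

By (b) and (c), an ideal chain with exact conditional samples mixes in $\tilde O(\tau)=\tilde O(1+\kappa_3^{1/3})$ steps. By (d), two conditional samples cost a logarithmic number of queries. By (a), the bounce rate is below $1$ with high probability, so the bounces can be simulated by Poisson thinning at the same cost. The implemented step therefore agrees with the ideal one outside an event of tiny stationary probability, and the warm start transfers this bound to the actual run.

\subsection{The role of the Hilbert-Schmidt norm}\label{sec:norm}

Let $f$ be $\alpha$-strongly convex, so that $C_P=1/\alpha$ is admissible. If $\nabla^2f$ is $\beta_H$-Lipschitz in the Frobenius norm, then $K=\sqrt d\,\beta_H$ is admissible and \eqref{eq:intro} becomes $\tilde O(1+\kappa_H^{1/2}d^{1/6})$, with $\kappa_H=\beta_H^{2/3}/\alpha$. If it is $L_H$-Lipschitz in the operator norm, then $K=dL_H$ is admissible and \eqref{eq:intro} becomes $\tilde O(1+(l_Hd)^{1/3})$, with $l_H=L_H/\alpha^{3/2}$. Often no factor of $d$ is needed. For logistic regression with a standard Gaussian prior and $n$ covariate vectors of norm at most $1$, the triangle inequality gives $K\le n$. The cost is then $\tilde O(n^{1/3})$ in every dimension, while the condition number can be of order $n$.

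\subsection{Relation to the literature}

\emph{Samplers that exploit a third-derivative bound.} Hessians are used in \cite{Dal17,DK19,DRD20} to reduce discretization bias, with costs polynomial in the condition number $\kappa$, in $d$ and in $1/\varepsilon$. The best high-accuracy bound that we know under a Frobenius-Lipschitz Hessian is that of Chen, Chewi, Rakhlin and Zhang \cite[Result~2]{CCRZ26}, which is
\[
\tilde O\big(\kappa^{1/2}+\kappa_H^{3/5}d^{1/5}+\kappa^{1/3}(\kappa_H+\kappa_H^{3/11})d^{2/11}\big)
\]
gradients and Hessian-vector products. Theorem~\ref{thm:main}(ii) gives $\tilde O(\kappa^{1/2}+\kappa_H^{1/2}d^{1/6})$, and with full Hessians the term $\kappa^{1/2}$ disappears. Under an operator-norm bound, Bou-Rabee \cite{BR26} obtains $\tilde O(\sqrt{\kappa d}+\sqrt{l_H}\,d^{3/4})$ for a Metropolis-adjusted kinetic Langevin chain, against $\tilde O(\sqrt\kappa+(l_Hd)^{1/3})$ here. These two works supply their own initialization, whereas we assume a warm start. Moreover \cite{CCRZ26} uses no function values and \cite{BR26} uses no second derivatives.

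\emph{Reflected proximal samplers.} The closest works are those of Chen, Chewi, Lu and Zhang \cite{CCLZ26} and of Yuan, Guo and Chen \cite{YGC26}, which accelerate the proximal sampler \cite{LST21} to $\tilde O(\sqrt\kappa\,d^{1/4})$ first-order queries from a warm start. We take from them the reflection of $y$, the half-turn with an independent reference point, the idea of comparing the reversal error with $I-\Sigma$, and the use of a modified $L^2$ norm in the manner of \cite{DMS15}. The inner motion is a Boomerang process \cite{BGKR20}, with the residual force split into several bounce fields as in \cite{ADNR21}. What is new is the two-point model in (a), the proofs of (b) and (c) without a Hessian bound, and the scheme (d). Gaussian approximation through Hermite expansions is studied in \cite{KR24}, and the gain of a factor $\frac12$ in Lemma~\ref{lem:soft} is the one exploited in \cite{CFM04}.

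\emph{Dimension dependence and lower bounds.} Without a third-derivative bound, $d^{o(1)}$ first-order queries suffice at condition number $2$ and constant accuracy \cite{Ope26}, but $\exp(\Omega((\log d)^{1/3}))$ are necessary even from a warm start \cite{ZS26}. Samplers for general log-concave laws avoid the condition number at a cost polynomial in $d$; see for instance \cite{LPST26}. Our hard instance is a smoothed maximum of random linear functions, as in lower bounds for optimization \cite{NY83,GKNS21}. The smoothing is the compactly supported softmax of \cite{PNM19}.

\subsection{Organization}

The ideal chain and the theorems are in Section~\ref{sec:setting}. Sections~\ref{sec:model}, \ref{sec:half}, \ref{sec:hypo} and~\ref{sec:impl} treat ingredients (a) to (d), and Section~\ref{sec:proofmain} assembles them. Section~\ref{sec:discussion} lists what remains open. The lower bound is proved in Appendix~\ref{app:lower}.

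\section{Setting and main results}\label{sec:setting}

\subsection{Notation and assumptions}

We write $|\cdot|$ for the Euclidean norm and $|z|_N=\ip z{Nz}^{1/2}$ for a positive definite matrix $N$. The Hilbert-Schmidt norm $\|\cdot\|_\HS$ of a tensor is the Euclidean norm of its entries. Our assumptions are:
\begin{itemize}
\item[(A1)] $f\in C^3(\R^d)$ is convex, and $\mu\propto e^{-f}$ is a probability measure with $\Var_\mu\phi\le C_P\,\E_\mu|\nabla\phi|^2$ for all smooth $\phi$.
\item[(A2)] $\|\nabla^3f(x)\|_\HS\le K$ for all $x$.
\end{itemize}
Put $\kappa_3=KC_P^{3/2}$. The letters $c,C$ denote positive absolute constants that may change between occurrences.

We use the following standard facts \cite{BGL14}. A law $\propto e^{-F}$ with $\nabla^2F\succeq I$ satisfies the Poincar\'e and log-Sobolev inequalities with constant $1$. Under it, a $1$-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-t^2/2}$, and the distance to a set of measure at least $\frac12$ exceeds $t$ with probability at most $e^{-t^2/2}$. In particular, if $\xi$ has such a law and mean zero, then for every matrix $N$,
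\begin{equation}\label{eq:conc}
\PP\big(|N\xi|>(1+t)\|N\|_\HS\big)\le e^{-t^2/2}.
\end{equation}

\subsection{The ideal chain}\label{sec:ideal}

Let $c_0$ be a sufficiently small absolute constant, let $\Lambda\ge10+\log d$ be a parameter, and put $\eta=c_0\Lambda^{-3/2}$. In Sections~\ref{sec:model} to~\ref{sec:impl} the constants $C$ do not depend on $c_0$. Choose a length $h\le(\eta/K)^{1/3}$ and replace $f$ by $f(h\,\cdot)$. In the new units,
\begin{equation}\label{eq:scaled}
\|\nabla^3f\|_\HS\le\eta,\qquad\text{and $\mu$ has Poincar\'e constant at most }\tau^2-1,\quad\tau^2:=1+C_P/h^2 .
\end{equation}
Let $\Pi$ be the law of $(x,y)$ with $x\sim\mu$ and $y\sim\N(x,I)$. Given $y$, the law of $x$ is
\[
\nu_y\propto e^{-F_y},\qquad F_y(x)=f(x)+\tfrac12|x-y|^2,\qquad\nabla^2F_y(x)=A(x):=I+\nabla^2f(x)\succeq I .
\]
Its mean and covariance are $m(y)$ and $\Sigma(y)\preceq I$. We also fix a measurable field of symmetric matrices $B(x)$ with
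\begin{equation}\label{eq:B}
B(x)\succeq I,\qquad\|B(x)-A(x)\|_\HS\le\eta e^{-\Lambda}.
\end{equation}
With a Hessian oracle one simply takes $B=A$. The freedom in \eqref{eq:B} serves only for Theorem~\ref{thm:main}(ii).

\begin{definition}[Half-turn]\label{def:half}
Fix $y$ and write $F=F_y$. The kernel $R_y(x,\cdot)$ is defined as follows.
\begin{enumerate}
\item Draw $x_1,x_2$ independently from $\nu_y$. Put $A=A(x_2)$, $B=B(x_2)$, $x_c=x_1-B^{-1}\nabla F(x_1)$, and
\[
G_1(z)=\nabla F(z)-\nabla F(x_1)-A(z-x_1),\qquad G_2(z)=(A-B)(z-x_1).
\]
\item Start from $X_0=x$ and $p_0\sim\N(0,B^{-1})$, and follow $\dot X=p$, $\dot p=x_c-X$. For $j=1,2$, at rate $\ip{G_j(X)}p_+$, perform the bounce
\[
p\leftarrow p-2\,\frac{\ip{G_j(X)}p}{|G_j(X)|^2_{B^{-1}}}\,B^{-1}G_j(X).
\]
\item Return $X_\pi$, the position at time $\pi$.
\end{enumerate}
\end{definition}

\begin{definition}[Ideal chain]\label{def:chain}
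Put $\rho=1/\tau$. One step of the kernel $Q$ from $(x,y)$ consists of two updates.
\begin{enumerate}
\item With probability $\rho$ redraw $x$ from $\nu_y$, and otherwise from $R_y(x,\cdot)$.
\item With probability $\rho$ redraw $y$ from $\N(x,I)$, and otherwise replace $y$ by $2x-y$.
\end{enumerate}
\end{definition}

\subsection{Main results}

\begin{mainthm}[Upper bound]\label{thm:main}
Assume (A1) and (A2). Let $\varepsilon\in(0,1)$, and let $\mu_0$ be a law with $\|\dd\mu_0/\dd\mu\|_{L^2(\mu)}\le M$. There are algorithms which, given the numerical parameters and one sample from $\mu_0$, return a point whose law is within $\varepsilon$ of $\mu$ in total variation, with the following costs on every run. Here $C_0$ is an absolute constant.
\begin{enumerate}
\item With $\Lambda=C_0\log(2dM(1+\kappa_3)/\varepsilon)$: at most $C(1+\kappa_3^{1/3})\Lambda^{3/2}$ Hessians, and at most $C(1+\kappa_3^{1/3})\Lambda^{5/2}$ values and gradients.
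\item If also $\nabla^2f\preceq\beta I$, with $\kappa=\beta C_P$ and $\Lambda=C_0\log(2dM(1+\kappa+\kappa_3)/\varepsilon)$: at most $C(1+\sqrt\kappa+\kappa_3^{1/3})\Lambda^{7/2}$ values, gradients and Hessian-vector products, and no full Hessians.
\end{enumerate}
\end{mainthm}

Between queries the algorithms perform only linear algebra on matrices of size $d$.

An oracle is \emph{local} if its answer at a point $q$ is the same for any two functions that agree in a neighbourhood of $q$. An oracle returning any number of derivatives is local.

\begin{mainthm}[Lower bound]\label{thm:lower}
Let $d$ and $K$ exceed an absolute constant. Suppose that a randomized algorithm makes at most $T$ queries to a local oracle and has the following property. For every $1$-strongly convex $f\in C^3(\R^d)$ with minimizer $0$ that satisfies (A2), and every law $\mu_0\le100\mu$, it turns one sample from $\mu_0$ into a point whose law is within $\frac1{10}$ of $\mu$ in total variation. Then
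\[
T\ge c\min\{d,\ K^{1/3}/\log K\}.
\]
\end{mainthm}

These targets satisfy (A1) with $C_P=1$. So for $d\ge K^{1/3}$ the two theorems match up to logarithmic factors.

\begin{remark}[Start at the minimizer]\label{rem:cold}
If $f$ is $1$-strongly convex and its minimizer $x_*$ is given, then $\tilde O(\sqrt d\,(1+K^{1/3}))$ queries suffice without a warm start, still with no Hessian bound. This follows by annealing as in \cite{KV06}. Let $\mu_a\propto e^{-af}$ for $a\ge1$, with normalizing constant $Z(a)$. The log-Sobolev inequality for $\mu_a$ and (A2) give
\[
\KL\big(\N(x_*,(a\nabla^2f(x_*))^{-1})\,\|\,\mu_a\big)\le3K^2d^2/(8a),
\]
so this Gaussian is within $\varepsilon/2$ of $\mu_a$ for $a=1+K^2d^2/\varepsilon^2$. By Pr\'ekopa's theorem, $a^dZ(a)=\int e^{-af(z/a)}\dd z$ is log-concave in $a$. Hence, for $0\le\delta\le d^{-1/2}$,
\[
\Big\|\frac{\dd\mu_{a(1+\delta)}}{\dd\mu_a}\Big\|^2_{L^2(\mu_a)}=\frac{Z(a)Z(a+2a\delta)}{Z(a+a\delta)^2}\le\Big(\frac{(1+\delta)^2}{1+2\delta}\Big)^d\le e .
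\]
Thus $a$ can be lowered to $1$ by $\tilde O(\sqrt d)$ applications of Theorem~\ref{thm:main}(i), whose errors add. The parameter $\kappa_3$ of $\mu_a$ is $Ka^{-1/2}\le K$.
\end{remark}

The mixing statement behind Theorem~\ref{thm:main} applies to any conditional kernel that nearly reverses linear functions.

\begin{mainthm}[Contraction of the ideal chain]\label{thm:hypo}
Let $\mu$ be log-concave with Poincar\'e constant at most $\tau^2-1$. In Definition~\ref{def:chain}, let $R_y$ be any measurable family of kernels preserving $\nu_y$. Suppose that for all $y,u\in\R^d$ the function $\ell(x)=\ip u{x-m(y)}$ satisfies
\begin{equation}\label{eq:reversal}
\|R_y\ell+\ell\|^2_{L^2(\nu_y)}\le C_R^2\big(\ip u{(I-\Sigma(y))u}+\tau^{-2}|u|^2\big).
\end{equation}
Put $C_1=(2+2C_R)^2+30$. If $1+g_n$ is the density with respect to $\Pi$ after $n$ steps, then
\[
\|g_n\|_{L^2(\Pi)}\le2e^{-n/(10C_1\tau)}\|g_0\|_{L^2(\Pi)} .
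\]
\end{mainthm}

\section{A Gaussian model of the conditional law}\label{sec:model}

In this section $y$ is fixed and omitted. Put $\bar A=\E_\nu A$ and $\gamma=\N(m,\bar A^{-1})$, and write
\[
F(x)=\tfrac12|x-m|^2_{\bar A}+r(x)+\text{const},\qquad\E_\nu r=0,\qquad E(x)=\nabla^2r(x)=A(x)-\bar A .
\]
The law $\nu$ has Gaussian tails and $F$ grows polynomially with its derivatives, so integration by parts gives
\begin{equation}\label{eq:ibp}
\E_\nu\nabla F=0,\qquad\Cov_\nu(\nabla F)=\bar A,\qquad\Cov_\nu(\nabla F,x)=I .
\end{equation}
Since $\bar A\succeq I$, we have $|z|_{\bar A^{-1}}\le|z|\le|z|_{\bar A}$. For any matrix $N\succeq I$, with $\Delta=\|N-\bar A\|_\op$,
\begin{equation}\label{eq:compare}
N\preceq(1+\Delta)\bar A,\qquad\bar A\preceq(1+\Delta)N,\qquad|N^{-1}z|_{\bar A}\le(1+\Delta)|z|_{\bar A^{-1}},
\end{equation}
the last inequality by two applications of the second.

\subsection{The typical set}

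\begin{lemma}\label{lem:model}
There is a $1$-Lipschitz function $D\ge1$ on $\R^d$ with the following properties.
\begin{enumerate}
\item $\|E\|_\HS\le4\eta D$, $|\nabla r|\le4\eta D^2$ and $|r|\le4\eta D^3$ everywhere.
\item Under each of $\nu$ and $\gamma$, $\PP(D>1+t)\le e^{-t^2/2}$.
\item Let $\T=\{D\le3\sqrt\Lambda\}$. Under each of $\nu$ and $\gamma$, $\PP(\T^c)\le e^{-2\Lambda}$ and $\E[D^41_{\T^c}]\le Ce^{-\Lambda}$. On $\T$, both $\dd\nu/\dd\gamma$ and $\dd\gamma/\dd\nu$ are within $0.01$ of $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $r$, $\nabla r$ and $\nabla^2r$ have mean zero under $\nu$. The Poincar\'e inequality, applied to each entry, gives
\[
\E_\nu r^2\le\E_\nu|\nabla r|^2\le\E_\nu\|\nabla^2r\|^2_\HS\le\eta^2 .
\]
So the closed set $\mathcal G$ on which $|r|$, $|\nabla r|$ and $\|\nabla^2r\|_\HS$ are all at most $4\eta$ has $\nu(\mathcal G)\ge\frac34$. The log-Sobolev inequality for $\gamma$ gives $\KL(\nu\|\gamma)\le\frac12\E_\nu|\nabla r|^2\le\eta^2/2$, so $\gamma(\mathcal G)\ge\frac12$ by Pinsker's inequality. Put $D=1+\operatorname{dist}(\cdot,\mathcal G)$. Then (i) follows by Taylor expansion from the nearest point of $\mathcal G$, because $\nabla^3r=\nabla^3f$, and (ii) follows by concentration.

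The tail bounds in (iii) follow from (ii) and the Cauchy-Schwarz inequality. Finally $\dd\nu/\dd\gamma=e^{-r}/Z$, and $|r|\le108c_0$ on $\T$. Integrating over $\T$ shows that $Z$ is within a factor $e^{108c_0}$ of $\gamma(\T)/\nu(\T)$. The last claim follows since $c_0$ is small and $\Lambda\ge10$.
\end{proof}

\subsection{Flat directions}

Lemma~\ref{lem:model} bounds the model error equally in all directions. The next lemma improves the bound in the directions where $\Sigma$ is close to $I$.

\begin{lemma}\label{lem:soft}
For $u\in\R^d$ put $\bar w=\bar A^{-1}u$, $\phi=\ip{\bar w}{\nabla r}$ and $J=\E_\nu|E\bar w|^2_{\bar A^{-1}}$. Then
\[
J+\Var_\nu\phi\le C\big(\ip u{(I-\Sigma)u}+e^{-\Lambda}|u|^2\big).
\]
\end{lemma}

\begin{proof}
Write $\mathrm{err}$ for any quantity bounded by $Ce^{-\Lambda}|u|^2$. We have $\nabla\phi=E\bar w$, $\E_\nu\nabla\phi=0$, and $|\phi|,|\nabla\phi|\le CD^2|u|$. So by Lemma~\ref{lem:model}(iii), the integrals of $\phi^2$ and $|\nabla\phi|^2$ over $\T^c$ are $\mathrm{err}$ under both measures.

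\emph{The variance is about half of $J$ at most.} Expansion in Hermite polynomials gives
\[
\Var_\gamma\phi\le\tfrac12\E_\gamma|\nabla\phi|^2_{\bar A^{-1}}+\tfrac12|\E_\gamma\nabla\phi|^2_{\bar A^{-1}} .
\]
Indeed, if $a_k$ is the squared norm of the component of degree $k$, the three quantities are $\sum_{k\ge1}a_k$, $\frac12\sum_kka_k$ and $\frac12a_1$. Splitting each integral into $\T$ and $\T^c$, we obtain
\begin{gather*}
\Var_\nu\phi\le\E_\nu(\phi-\E_\gamma\phi)^2\le1.01\Var_\gamma\phi+\mathrm{err},\qquad
\E_\gamma|\nabla\phi|^2_{\bar A^{-1}}\le1.01J+\mathrm{err},\\
|\E_\gamma\nabla\phi|_{\bar A^{-1}}=|\E_\gamma\nabla\phi-\E_\nu\nabla\phi|_{\bar A^{-1}}\le0.01\sqrt J+Ce^{-\Lambda}|u| .
\end{gather*}
Therefore
\begin{equation}\label{eq:half}
\Var_\nu\phi\le0.52J+\mathrm{err}.
\end{equation}

\emph{Convexity bounds $J$.} Let $H=\nabla^2f(x)$ and $\Delta=\|E(x)\|_\op$. By convexity and \eqref{eq:compare}, $0\preceq H\preceq(1+\Delta)\bar A$. Hence $H\bar A^{-1}H\preceq(1+\Delta)H$, and $\ip{\bar w}{H\bar w}\le(1+\Delta)|u|^2$. Now $E=H-\E_\nu H$, and $\Delta\le0.01$ on $\T$, so
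\[
J\le\E_\nu|H\bar w|^2_{\bar A^{-1}}\le1.01\ip{\bar w}{(\bar A-I)\bar w}+\mathrm{err}\le1.01\ip u{(I-\bar A^{-1})u}+\mathrm{err}.
\]

\emph{Conclusion.} Since $\phi=\ip{\bar w}{\nabla F}-\ip u{x-m}$, \eqref{eq:ibp} gives $\Var_\nu\phi=\ip u{(\Sigma-\bar A^{-1})u}$. With \eqref{eq:half} the last display becomes
\[
J\le1.01\big(\ip u{(I-\Sigma)u}+\Var_\nu\phi\big)+\mathrm{err}\le1.01\ip u{(I-\Sigma)u}+0.53J+\mathrm{err}.
\]
This bounds $J$, and \eqref{eq:half} then bounds the variance.
\end{proof}

\section{The half-turn}\label{sec:half}

We keep $y$ fixed and use the notation of Definition~\ref{def:half}.

\begin{lemma}[Invariance]\label{lem:inv}
Given $x_1$ and $x_2$, the process $(X_t,p_t)$ does not explode and preserves $\nu\otimes\N(0,B^{-1})$. In particular $R_y$ preserves $\nu$.
\end{lemma}

\begin{proof}
The flow and the bounces conserve $\mathcal E=|X-x_c|_B^2+|p|_B^2$. On each compact set $\{\mathcal E\le e\}$ the rates are bounded, so there is no explosion. On this set the generator, acting on $L^1$, is a bounded perturbation of the generator of the flow, for which $C^1$ functions form a core. It therefore suffices to check that the generator applied to $\psi\in C^1$ has integral zero.

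The measure is proportional to $e^{-\varrho(X)-\mathcal E/2}$, where $\varrho=F-\frac12|\cdot-x_c|_B^2$ has gradient $G_1+G_2$. The flow preserves volume and $\mathcal E$, so it contributes $\int\psi\,\ip{G_1+G_2}p$. The $j$-th bounce is an involution that preserves $\N(0,B^{-1})$ and changes the sign of $\ip{G_j}p$. It contributes $\int\psi\,(\ip{G_j}p_--\ip{G_j}p_+)=-\int\psi\,\ip{G_j}p$. The contributions cancel.
\end{proof}

We record the size of the residual fields when $x,x_1,x_2$ are independent with law $\nu$. We have $G_1(x)=\nabla r(x)-\nabla r(x_1)-E(x_2)(x-x_1)$. Lemma~\ref{lem:model}, together with \eqref{eq:conc} applied conditionally on $x_2$, gives for $q\ge2$
\begin{equation}\label{eq:Gmom}
\big(\E|G_1(x)|^q\big)^{1/q}\le C\eta q,\qquad\E|G_2(x)|^2\le2e^{-2\Lambda},
\end{equation}
where the second bound uses \eqref{eq:B} and $\Sigma\preceq I$.

\begin{proposition}[Reversal]\label{prop:reversal}
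If $\tau^2\le e^\Lambda$, the half-turn satisfies \eqref{eq:reversal} with an absolute constant $C_R$.
\end{proposition}

\begin{proof}
The function $\ip u{p\sin t-(X-x_c)\cos t}$ of $(t,X,p)$ is constant along the flow. It equals $-\ip u{X-x_c}$ at $t=0$ and $\ip u{X-x_c}$ at $t=\pi$. Also $\E x_c=m$, because $x_1$ and $x_2$ are independent and $\E_\nu\nabla F=0$. Dynkin's formula therefore gives
\[
(R_y\ell+\ell)(x)=-2\sum_{j=1}^2\int_0^\pi\sin t\ \E\bigg[\frac{\ip{G_j(X_t)}{p_t}_+^2}{|G_j(X_t)|^2_{B^{-1}}}\,\ip{B^{-1}u}{G_j(X_t)}\ \bigg|\ X_0=x\bigg]\dd t,
\]
where the integrand is zero if $G_j(X_t)=0$. Let $X_0\sim\nu$. By Lemma~\ref{lem:inv}, the points $X_t,x_1,x_2$ are independent with law $\nu$, and given them the fraction is the squared positive part of a standard Gaussian. Its second moment is $\frac32$. By the Minkowski and Jensen inequalities,
\begin{equation}\label{eq:revG}
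\|R_y\ell+\ell\|_{L^2(\nu)}\le5\sum_{j=1}^2\big\|\ip{B^{-1}u}{G_j(x)}\big\|_{L^2}\le5\big\|\ip w{G_1(x)}\big\|_{L^2}+Ce^{-\Lambda}|u|,
\end{equation}
where $w=A(x_2)^{-1}u$. The last step uses \eqref{eq:Gmom} and $|B^{-1}u-w|\le e^{-\Lambda}|u|$.

In the notation of Lemma~\ref{lem:soft},
\[
\ip w{G_1(x)}=\phi(x)-\phi(x_1)+\ip{w-\bar w}{\nabla F(x)-\nabla F(x_1)} .
\]
As $w$ depends only on $x_2$, \eqref{eq:ibp} gives $\E\ip w{G_1(x)}^2\le4\Var_\nu\phi+4\E|w-\bar w|^2_{\bar A}$. Finally $w-\bar w=-A(x_2)^{-1}E(x_2)\bar w$. By \eqref{eq:compare} and Lemma~\ref{lem:model},
\[
\E|w-\bar w|^2_{\bar A}\le\E_\nu\big[(1+\|E\|_\op)^2|E\bar w|^2_{\bar A^{-1}}\big]\le2J+Ce^{-\Lambda}|u|^2 .
\]
Insert this and Lemma~\ref{lem:soft} into \eqref{eq:revG}, and use $e^{-\Lambda}\le\tau^{-2}$.
\end{proof}

\section{Discrete hypocoercivity without an upper Hessian bound}\label{sec:hypo}

In this section $\|\cdot\|$ and inner products of functions refer to $L^2(\Pi)$. Let $P_X$ and $P_Y$ be the conditional expectations given $x$ and given $y$. Let $S\psi(x,y)=\psi(x,2x-y)$, which is a self-adjoint isometry with $P_XS=SP_X=P_X$. Let $R$ be the contraction that acts as $R_y$ for each $y$, so that $RP_Y=P_YR=P_Y$.

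\subsection{The corrector}

The law of $y$ is $e^{-V}=\mu*\N(0,I)$. It has Poincar\'e constant at most $\tau^2$, and
\[
\nabla V(y)=y-m(y),\qquad\nabla^2V(y)=I-\Sigma(y)\succeq0 .
\]
Let $L=\Delta-\ip{\nabla V}\nabla$. For a mean-zero function $\theta\in L^2(e^{-V})$ put $\chi=(-L)^{-1}\theta$ and
\[
\Gamma\theta(x,y)=\ip{\nabla\chi(y)}{m(y)-x}.
\]

\begin{lemma}\label{lem:corr}
Under the assumptions of Theorem~\ref{thm:hypo}:
\begin{enumerate}
\item $P_Y\Gamma\theta=0$ and $\|\Gamma\theta\|\le\tau\|\theta\|$;
\item $\|(I+R)\Gamma\theta\|\le2C_R\|\theta\|$;
\item $\psi=\Gamma\theta+\theta$ satisfies $P_X\psi=0$ and $\|(I+S)\psi\|\le3\|\theta\|$;
\item if $P_Xk=0$, then $\|\Gamma P_Yk\|\le\|k\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Sigma\preceq I$, we have $\|\Gamma\theta\|\le\|\nabla\chi\|$. Also $\|\nabla\chi\|^2=\ip\theta\chi\le\tau\|\theta\|\|\nabla\chi\|$. This gives (i).

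Smooth compactly supported functions form a core for $L$ \cite{BGL14}, so by (i) it suffices to prove (ii) and (iii) for such $\chi$. Bochner's identity reads
\[
\|\theta\|^2=\E\|\nabla^2\chi\|^2_\HS+\E\ip{\nabla\chi}{(I-\Sigma)\nabla\chi}.
\]
Applying \eqref{eq:reversal} with $u=\nabla\chi(y)$ and integrating gives $\|(I+R)\Gamma\theta\|^2\le2C_R^2\|\theta\|^2$, hence (ii).

For (iii), fix $x$. Then $v=y-x$ is standard Gaussian, and $S$ changes its sign. With $U(v)=\nabla\chi(x+v)$, the identity $m(y)-x=v-\nabla V(y)$ gives
\[
\psi=\ip Uv-\operatorname{div}U=:\delta(U).
\]
This has mean zero in $v$. Let $\bar U$ be the mean of $U$ in $v$. The term $\delta(\bar U)=\ip{\bar U}v$ is odd and is annihilated by $I+S$. Gaussian integration by parts and the Gaussian Poincar\'e inequality give
\[
\E\,\delta(U-\bar U)^2=\E|U-\bar U|^2+\E\|\nabla^2\chi\|^2_\HS\le2\E\|\nabla^2\chi\|^2_\HS\le2\|\theta\|^2 .
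\]
So $\|(I+S)\psi\|\le2\sqrt2\|\theta\|$.

For (iv), take $\theta=P_Yk$. By the Gaussian Poincar\'e inequality in $v$,
\[
\|\nabla\chi\|^2=\ip k\chi=\ip k{(I-P_X)\chi}\le\|k\|\|\nabla\chi\| .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hypo}}

Let $1+g$ be the density before a step. After update (i) it is $1+g'$, and after update (ii) it is $1+g^+$, where
\[
g'=\theta+(1-\rho)R^*(g-\theta),\qquad\theta=P_Yg=P_Yg',\qquad g^+=Og',\qquad O=\rho P_X+(1-\rho)S .
\]
Put $a=\|g-\theta\|$ and $b=\|(I-P_X)g'\|$. Then $\|g'-\theta\|\le a$, $\|g^+-g'\|\le2b$ and $P_X(g^+-g')=0$. Since $(1-\rho)^2\le1-\rho$,
\begin{equation}\label{eq:diss}
\|g^+\|^2\le\|g\|^2-\rho(a^2+b^2).
\end{equation}
Define $\Cc(g)=\ip g{\Gamma P_Yg}$. By Lemma~\ref{lem:corr}(i), $|\Cc(g)|\le\tau a\|\theta\|\le\frac\tau2\|g\|^2$. We bound the two terms of
\[
\Cc(g^+)=\ip{g^+}{\Gamma\theta}+\ip{g^+}{\Gamma P_Y(g^+-g')} .
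\]

\emph{The update of $y$.} By Lemma~\ref{lem:corr}(iii), $O\psi=(1-\rho)S\psi$, so
\[
O\Gamma\theta=-(1-\rho)(\Gamma\theta+\theta)+(1-\rho)(I+S)\psi-O\theta .
\]
Pair this with $g'$. We have $\ip{g'}\theta=\|\theta\|^2\ge0$. Next $\ip{g'}{(I+S)\psi}\le3b\|\theta\|$, because $P_X(I+S)\psi=0$. Lastly $\ip{g'}{O\theta}=\ip{g^+}\theta\ge\|\theta\|^2-2b\|\theta\|$. Hence
\[
\ip{g^+}{\Gamma\theta}\le-(1-\rho)\ip{g'}{\Gamma\theta}-\|\theta\|^2+5b\|\theta\| .
\]

\emph{The update of $x$.} We have
\[
\ip{g'}{\Gamma\theta}=(1-\rho)\ip{g-\theta}{R\Gamma\theta}=(1-\rho)\big[-\Cc(g)+\ip{g-\theta}{(I+R)\Gamma\theta}\big].
\]
By Lemma~\ref{lem:corr}(ii) and $\rho\tau=1$,
\[
-(1-\rho)\ip{g'}{\Gamma\theta}\le(1-\rho)^2\Cc(g)+2C_Ra\|\theta\|\le\Cc(g)+(2+2C_R)a\|\theta\| .
\]

\emph{The second term.} By Lemma~\ref{lem:corr}(i) and (iv), it is at most $\|(I-P_Y)g^+\|\cdot2b\le2b(a+2b)$.

\emph{Combination.} Adding these bounds and applying Young's inequality,
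\[
\Cc(g^+)-\Cc(g)\le-\|\theta\|^2+\big((2+2C_R)a+5b\big)\|\theta\|+2b(a+2b)\le-\tfrac12\|\theta\|^2+C_1(a^2+b^2).
\]
Let $\mathcal H(g)=\|g\|^2+\frac\rho{2C_1}\Cc(g)$, which differs from $\|g\|^2$ by at most $0.01\|g\|^2$. By \eqref{eq:diss} and $\|g\|^2=\|\theta\|^2+a^2$,
\[
\mathcal H(g^+)-\mathcal H(g)\le-\frac\rho2(a^2+b^2)-\frac\rho{4C_1}\|\theta\|^2\le-\frac\rho{4C_1}\|g\|^2\le-\frac\rho{5C_1}\mathcal H(g).
\]
Iterating proves the theorem.\qed

\section{Implementing one step}\label{sec:impl}

We return to the setting of Section~\ref{sec:ideal}. The point $y$ is fixed, and the notation of Section~\ref{sec:model} is in force.

\subsection{Conditional samples from one typical point}

\begin{definition}[Conditional sampler]\label{def:cond}
Given $x$, put $A=A(x)$, $B=B(x)$, $k_0=\lceil\frac12\log_2d\rceil$, $t_k=2^{k-k_0}$ and $s_k=(1-(1-t_k)^2)^{1/2}$.
\begin{enumerate}
\item Draw $\zeta\sim\N(0,B^{-1})$ and put $w_0=B^{-1}\nabla F(x)$. For $0\le k<k_0$ put
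\[
z_k=x-t_kw_k+s_k\zeta,\qquad w_{k+1}=w_k+t_k^{-1}B^{-1}\big[\nabla F(z_k)-(1-t_k)\nabla F(x)-s_kA\zeta\big].
\]
Set $\hat m=x-w_{k_0}$.
\item Let $\hat\gamma=\N(\hat m,B^{-1})$ and $\varrho(z)=F(z)-\frac12|z-\hat m|_B^2$. Draw a reference point $z'\sim\hat\gamma$. Then draw up to $\lceil5\Lambda\rceil$ proposals $z\sim\hat\gamma$, accepting each with probability $\min\{1,e^{\varrho(z')-\varrho(z)-1/2}\}$. Return the first accepted proposal, or $x$ if there is none.
\end{enumerate}
\end{definition}

Put $E'=B-\bar A$, $\tilde E=\bar A^{-1/2}E'\bar A^{-1/2}$ and $\sigma=1100c_0/\sqrt\Lambda$.

\begin{lemma}[Locating the mean]\label{lem:centre}
If $x\sim\nu$, then with probability at least $1-Ce^{-\Lambda}$,
\begin{equation}\label{eq:goodmodel}
\|E'\|_\HS\le13c_0/\Lambda\qquad\text{and}\qquad|\hat m-m|_{\bar A}\le\sigma .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Ideal query points.} Given $x$, the vector $\xi=(I+\tilde E)^{1/2}\bar A^{1/2}\zeta$ is standard Gaussian. So $\bar\zeta=\bar A^{-1/2}\xi$ has law $\N(0,\bar A^{-1})$ and is independent of $x$. Put
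\[
w=x-m,\qquad z_k^*=m+(1-t_k)w+s_k\bar\zeta .
\]
If $x$ had law $\gamma$, each $z_k^*$ would have law $\gamma$. Since $\nu\le1.01\gamma$ on $\T$, the following holds outside an event of probability $C(k_0+1)e^{-2\Lambda}\le Ce^{-\Lambda}$:
\[
x\in\T,\qquad z_k^*\in\T\ \text{ for all }k<k_0,\qquad|w|_{\bar A}\le\sqrt d+2\sqrt\Lambda .
\]
For $x\in\T$, Lemma~\ref{lem:model} gives $\|E(x)\|_\HS\le12c_0/\Lambda$ and $|\nabla r(x)|\le36c_0/\sqrt\Lambda$. With \eqref{eq:B} this proves the first half of \eqref{eq:goodmodel}, and \eqref{eq:compare} gives $|B^{-1}z|_{\bar A}\le2|z|$ for all $z$.

We have $|\zeta-\bar\zeta|_{\bar A}=|((I+\tilde E)^{-1/2}-I)\xi|$, and the matrix here has Hilbert-Schmidt norm at most $\|E'\|_\HS$. So by \eqref{eq:conc}, outside a further event of probability $2e^{-2\Lambda}$,
\[
|\zeta-\bar\zeta|_{\bar A}\le39c_0/\sqrt\Lambda,\qquad|E(x)\zeta|\le36c_0/\sqrt\Lambda .
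\]
The rest of the proof is deterministic.

\emph{Induction.} Let $e_k=w_k-w$. We show that $|e_k|_{\bar A}\le\sigma/t_k$ for all $k\le k_0$. First $e_0=B^{-1}(\nabla r(x)-E'w)$, so $|e_0|_{\bar A}\le150c_0\sqrt{d/\Lambda}\le\sigma/t_0$.

Assume the bound for some $k<k_0$. Then $z_k-z_k^*=-t_ke_k+s_k(\zeta-\bar\zeta)$ has norm at most $1$. Hence $D(z_k)\le4\sqrt\Lambda$ and $|\nabla r(z_k)|\le64c_0/\sqrt\Lambda$. Since $\nabla F(z)=\bar A(z-m)+\nabla r(z)$ and $z_k-m=(1-t_k)w-t_ke_k+s_k\zeta$, the bracket in Definition~\ref{def:cond}(i) equals $-t_k\bar Ae_k+n_k$, where
\[
n_k=\nabla r(z_k)-(1-t_k)\nabla r(x)-s_kE(x)\zeta,\qquad|n_k|\le136c_0/\sqrt\Lambda .
\]
Therefore $e_{k+1}=B^{-1}E'e_k+t_k^{-1}B^{-1}n_k$, and
\[
|e_{k+1}|_{\bar A}\le26c_0\,\frac\sigma{t_k}+\frac{272c_0}{t_k\sqrt\Lambda}\le\frac\sigma{2t_k}=\frac\sigma{t_{k+1}} .
\]
Finally $t_{k_0}=1$ and $\hat m-m=-e_{k_0}$.
\end{proof}

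\begin{lemma}[Rejection]\label{lem:reject}
Fix $x$ and $\zeta$ for which \eqref{eq:goodmodel} holds. Then the output of Definition~\ref{def:cond}(ii) has law within $Ce^{-\Lambda}$ of $\nu$ in total variation.
\end{lemma}

\begin{proof}
Let $\omega(z)$ be $\frac12|z-m|^2_{\bar A}-\frac12|z-\hat m|^2_B$ minus its mean under $\gamma$. Then $\hat\gamma\propto e^\omega\gamma$ and $\varrho=r+\omega+\text{const}$. In the variable $\xi=\bar A^{1/2}(z-m)$, which is standard Gaussian under $\gamma$,
\[
\omega=-\tfrac12\big(\ip\xi{\tilde E\xi}-\operatorname{tr}\tilde E\big)+\ip b\xi,\qquad b=(I+\tilde E)\bar A^{1/2}(\hat m-m),\qquad|b|\le2\sigma .
\]
For $|s|\le30\Lambda$ we have $|s|\|\tilde E\|_\op\le\frac12$. A Gaussian integral in the eigenbasis of $\tilde E$ then gives
\[
\log\E_\gamma e^{s\omega}\le s^2\big(\|\tilde E\|^2_\HS+|b|^2\big)\le Cc_0^2s^2/\Lambda .
\]
Taking $s=\pm30\Lambda$ shows that $\gamma(|\omega|>0.1)\le2e^{-2\Lambda}$. Taking $s=2$, and using $\E_\gamma e^\omega\ge1$, shows that $\hat\gamma(\mathcal S)\le(2\gamma(\mathcal S))^{1/2}$ for every set $\mathcal S$. Hence the complement of $\T'=\T\cap\{|\omega|\le0.1\}$ has probability at most $3e^{-\Lambda}$ under both $\hat\gamma$ and $\nu$. On $\T'$ the oscillation of $\varrho$ is at most $\frac12$.

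Suppose that $z'\in\T'$. On $\T'$ the acceptance probability is then proportional to $e^{-\varrho}$ and is at least $e^{-1}$. So each proposal is accepted with probability at least $\frac13$, and all are rejected with probability at most $e^{-\Lambda}$. The accepted point lies outside $\T'$ with probability at most $9e^{-\Lambda}$. Conditioned on lying in $\T'$, it has law $\nu(\cdot\,|\,\T')$, because $\nu\propto e^{-\varrho}\hat\gamma$.
\end{proof}

\subsection{The implemented kernel}

The kernel $\widehat Q$ is obtained from $Q$ by two changes.

First, run part (i) of Definition~\ref{def:cond} from the current $x$, and then part (ii) twice independently. Use the outputs as $x_1$ and $x_2$. When $x$ is to be redrawn from $\nu_y$, set it to $x_1$.

Second, in the half-turn omit the bounces of $G_2$, and simulate those of $G_1$ by thinning. Candidate times form a Poisson process of rate $1$ on $[0,\pi]$, of which at most $\lceil5\Lambda\rceil$ are examined. At a candidate time a bounce occurs with probability $\min\{1,\ip{G_1(X)}p_+\}$. Between bounces the flow is an explicit rotation and needs no queries.

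\begin{proposition}\label{prop:step}
Let $e(x,y)=\TV\big(\widehat Q((x,y),\cdot),Q((x,y),\cdot)\big)$. Then $\E_\Pi e\le Ce^{-\Lambda}$.
\end{proposition}

\begin{proof}
Let $(x,y)\sim\Pi$. By Lemmas~\ref{lem:centre} and~\ref{lem:reject}, the implemented pair $(x_1,x_2)$ can be coupled with a pair that has law $\nu_y\otimes\nu_y$ given $(x,y)$, so that they differ with probability at most $Ce^{-\Lambda}$. The cap on the number of candidate times is exceeded with probability at most $Ce^{-\Lambda}$.

In the ideal half-turn, split the bounces of $G_1$ into two streams, of rates $\min\{1,\ip{G_1}p_+\}$ and $(\ip{G_1}p-1)_+$. The implemented process can follow the ideal one until the second stream or a bounce of $G_2$ fires. The ideal process is stationary by Lemma~\ref{lem:inv}, so this happens with probability at most
\[
\pi\,\E(\ip{G_1(x)}p-1)_++\pi\,\E|\ip{G_2(x)}p| .
\]
Given $x,x_1,x_2$, the variable $\ip{G_j}p$ is a centred Gaussian with variance at most $|G_j|^2$. By \eqref{eq:Gmom}, the second expectation is at most $2e^{-\Lambda}$. The first is at most $\E|\ip{G_1}p|^\Lambda\le(C\eta\Lambda^{3/2})^\Lambda=(Cc_0)^\Lambda\le e^{-\Lambda}$.
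\end{proof}

\section{Proof of the main theorem}\label{sec:proofmain}

\emph{Choice of parameters.} Fix $c_0$ small enough for the preceding sections. Take $h=\min\{(\eta/K)^{1/3},\sqrt{C_P}\}$ in case (i), and the minimum of this number and $\beta^{-1/2}$ in case (ii). With the convention $\kappa=0$ in case (i),
\[
\tau\le C\big(1+\sqrt\kappa+\kappa_3^{1/3}\Lambda^{1/2}\big).
\]
If $C_0$ is large, then $\Lambda\ge10+\log d$ and $\tau^2\le e^\Lambda$.

In case (i) let $B=A$. In case (ii) the rescaled Hessians satisfy $I\preceq A\preceq2I$, and we define $B$ by truncating the binomial series for $A^{-1/2}$:
\[
B^{-1/2}=2^{-1/2}\sum_{j=0}^{j_0}\binom{2j}j4^{-j}(I-A/2)^j .
\]
The omitted terms are positive semidefinite and their sum has norm at most $2^{-j_0}$. Hence $B\succeq A\succeq I$, and \eqref{eq:B} holds for some $j_0\le C\Lambda$.

\emph{Accuracy.} Draw $x\sim\mu_0$ and $y\sim\N(x,I)$, and call their joint law $\Pi_0$. Its density with respect to $\Pi$ has $L^2$ norm at most $M$, and so does that of every $\Pi_0Q^n$. Run $\widehat Q$ for $N=\lceil10C_1\tau\log(2M/\varepsilon)\rceil$ steps and return $x$ in the original units. By Lemma~\ref{lem:inv}, Proposition~\ref{prop:reversal} and Theorem~\ref{thm:hypo},
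\[
\TV(\Pi_0Q^N,\Pi)\le\tfrac12\|g_N\|_{L^2(\Pi)}\le\varepsilon/2 .
\]
We pass from stationarity to the warm start by the Cauchy-Schwarz inequality, as in \cite[Proposition~5.3]{BR26}. Exchanging the two kernels one step at a time, and using $e\le1$ and Proposition~\ref{prop:step},
\[
\TV(\Pi_0\widehat Q^N,\Pi_0Q^N)\le\sum_{n<N}\int e\,\dd(\Pi_0Q^n)\le NM(\E_\Pi e)^{1/2}\le CNMe^{-\Lambda/2}.
\]
Since $N\le C\tau\Lambda$, the right side is at most $\varepsilon/2$ when $C_0$ is large.

\emph{The query count.} A step of $\widehat Q$ uses $O(\Lambda)$ values and gradients. It also uses $O(\Lambda)$ products of a vector with $A$ or with $B^{-1/2}$, taken at the two points $x$ and $x_2$. It never multiplies by $B$, since a proposal $z=\hat m+B^{-1/2}\xi$ has $|z-\hat m|_B=|\xi|$. In case (i) a step therefore needs two Hessians. In case (ii) it needs $O(\Lambda^2)$ Hessian-vector products. Multiplying by $N\le C\tau\Lambda$ gives the stated bounds.\qed

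\section{Discussion and open problems}\label{sec:discussion}

\emph{The operator norm.} Our bounds match for the Hilbert-Schmidt norm, but not for the operator norm. For a Hessian that is Lipschitz in operator norm, they place the warm-start complexity between $\min\{d,l_H^{1/3}\}$ and $(l_Hd)^{1/3}$, up to logarithms. We do not know whether the methods of \cite{Ope26} can remove the factor $d^{1/3}$.

\emph{Cold starts.} Lemma~\ref{lem:centre} relies on having a typical point. From the minimizer, Remark~\ref{rem:cold} loses a factor $\sqrt d$. How much of this loss is necessary is open.

\emph{Low dimension and Hessian-vector products.} For $d<K^{1/3}$, Theorem~\ref{thm:lower} gives no more than $\Omega(d)$, and we make no claim that Theorem~\ref{thm:main} is optimal there. Nor do we claim that the sum in Theorem~\ref{thm:main}(ii) is optimal for every pair $(\kappa,\kappa_3)$.

\emph{Higher orders.} With derivatives up to order $p$ and a Hilbert-Schmidt bound on $\nabla^{p+1}f$, the natural guess for the exponent is $1/(p+1)$. Theorem~\ref{thm:hypo} would apply unchanged. For $p\ge3$, however, the conditional law need not be close to a Gaussian, and both Lemma~\ref{lem:soft} and Lemma~\ref{lem:centre} would have to be replaced.

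\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

For large $d$ we construct targets with $\|\nabla^3f\|_\HS\le(16d\lceil\log d\rceil)^3$ that require $cd$ queries. The theorem follows by using the largest dimension $d'\le d$ for which this bound is at most $K$, and padding the target and the initial law with $d-d'$ independent standard Gaussian coordinates. Below, $\varphi=\N(0,I_d)$, $\varsigma$ is the uniform law on the unit sphere, and $o(1)$ refers to $d\to\infty$. Other notation is local to this appendix.

\subsection{The potential}

Put $n=\lfloor d/50\rfloor$, $k=\lceil\log d\rceil\ge3$, $\lambda=4kd$ and $g(t)=\frac k{k+1}(1+t/k)_+^{k+1}$. For unit vectors $U=(u_1,\dots,u_n)$ put $a_0=0$ and $a_i(x)=\lambda(\ip{u_i}x-1)-k$, and define
\[
\Psi(x)=\min_{s\in\R}\Big\{s+\sum_{i=0}^ng(a_i(x)-s)\Big\}-g(0),\qquad f(x)=\tfrac12|x|^2+\Psi(x).
\]
As a partial minimum of a jointly convex function, $\Psi$ is convex. Since $g(t)\ge g(0)+t$, we have $\Psi\ge\max_{i\ge0}a_i\ge0$. The minimizing $s=s(x)$ is the unique solution of $\sum_ig'(a_i-s)=1$, and so $s\ge\max_{i\ge0}a_i$. On the polyhedron
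\[
\mathcal P=\{x:\ip{u_i}x\le1\text{ for }1\le i\le n\}
\]
we have $s=0$ and $\Psi=0$. Thus $f$ is $1$-strongly convex with minimizer $0$.

\emph{The third derivative.} By the implicit function theorem $s$ is $C^2$, and $\nabla s$ is the average of the $\nabla a_i$ with weights $g''(a_i-s)$. Differentiating $\nabla\Psi=\sum_ig'(a_i-s)\nabla a_i$ twice, and using $\sum_ig''(a_i-s)(\nabla a_i-\nabla s)=0$, we find that $\Psi$ is $C^3$ with
\[
\nabla^3\Psi=\sum_ig'''(a_i-s)\,(\nabla a_i-\nabla s)^{\otimes3}.
\]
Here $|\nabla a_i-\nabla s|\le2\lambda$ and $0\le g'''\le(g')^{1-2/k}$. By H\"older's inequality $\sum_ig'''(a_i-s)\le(n+1)^{2/k}\le e^2$. Hence $\|\nabla^3f\|_\HS\le8e^2\lambda^3\le(16kd)^3$.

\emph{Locality.} Say that $i\ge1$ is \emph{exposed} at $q$ if $a_i(q)\ge\max_{j\ne i}a_j(q)-k$, where $j=0$ is included. With $w=k/\lambda=1/(4d)$, this means
\[
\ip{u_i}q\ge l_i(q)-w,\qquad l_i(q)=\max\Big\{1+w,\ \max_{j\ge1,\,j\ne i}\ip{u_j}q\Big\}.
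\]
Suppose that no index of a set $\mathcal I$ is exposed at $q$. The function built without these indices has $s\ge\max_{j\notin\mathcal I}a_j$, so near $q$ the omitted terms vanish together with their derivatives. It therefore agrees with $f$ near $q$, and the oracle gives the same answer for both.

\subsection{The target}

Let $Z=\int e^{-\Psi}\dd\varphi$. \v Sid\'ak's inequality \cite{Sid67} gives $Z\ge\varphi(\mathcal P)\ge0.68^n\ge e^{-n/2}$. Hence $\mu\le e^{d/100}\varphi$, and we draw three conclusions that hold for every $U$.

First, $\{\Psi\le t\}\subset(1+(k+t)/\lambda)\mathcal P$, and $\varphi(b\mathcal P)\le b^d\varphi(\mathcal P)$ for $b\ge1$. So
\[
Z=\int_0^\infty e^{-t}\varphi(\Psi\le t)\,\dd t\le\frac{e^{kd/\lambda}}{1-d/\lambda}\,\varphi(\mathcal P)\le2\varphi(\mathcal P),\qquad\text{that is,}\qquad\mu(\mathcal P)\ge\tfrac12 .
\]
Second, $\varphi(|z|<\sqrt d/2)\le e^{-0.3d}$, and $\Psi\ge\lambda-k$ outside $2\mathcal P$. So
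\[
\mathcal S=2\mathcal P\cap\{|z|\ge\sqrt d/2\}\qquad\text{has}\qquad\mu(\mathcal S)=1-o(1).
\]
Third, a spherical cap $\{\ip ue\ge0.2\}$ has measure at most $e^{-0.02d}$ \cite[Lemma~2.2]{Bal97}, and $\arccos0.2>0.435\pi$. So for every $x\ne0$ and large $d$,
\begin{equation}\label{eq:angle}
\E_{z\sim\mu}\,\angle(x,z)\ge0.43\pi .
\end{equation}

\subsection{A correct algorithm must turn away from its input}

Take $X\sim\varphi$ and $u_0,u_1,\dots,u_n\sim\varsigma$ independently, and condition on the event $\{X\in\mathcal P,\ \ip{u_0}X\le0\}$. The algorithm receives $X$ and the oracle for $f$. The vector $u_0$ plays no part in $f$.

Given $X$, the vectors $u_i$ are independent. The vector $u_0$ is uniform on a hemisphere, and for $i\ge1$ the vector $u_i$ has law $\varsigma_X=\varsigma(\cdot\,|\,\ip uX\le1)\le2\varsigma$.

Given $(u_0,U)$, the law of $X$ is $\mu_0=\mu(\cdot\,|\,\mathcal P\cap H)$, where $H=\{z:\ip{u_0}z\le0\}$. Given $U$, the vector $u_0$ has density $2\mu(H\,|\,\mathcal P)$ with respect to $\varsigma$. So with probability at least $0.96$ we have $\mu(H\,|\,\mathcal P)\ge\frac1{50}$, and then $\mu_0\le100\mu$.

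Let $Y$ be the output. Let $Y'$ have law $\mu$ given $U$, independently of $(X,u_0)$. By the guarantee of the algorithm, the laws of $(u_0,U,Y)$ and $(u_0,U,Y')$ are within $0.14$ in total variation. Both $Y$ and $Y'$ are independent of $u_0$ given $(X,U)$. Hence, with the convention $\angle(X,0)=0$,
\[
\PP(\ip{u_0}Y>0)=\E\angle(X,Y)/\pi,
\]
and likewise for $Y'$. By \eqref{eq:angle}, $\E\angle(X,Y)\ge0.29\pi$, so $\PP(\angle(X,Y)\ge\pi/20)\ge0.24$. Also $\PP(Y\notin\mathcal S)\le0.14+o(1)$. For large $d$,
\begin{equation}\label{eq:turn}
\PP\big(Y\in\mathcal S,\ \angle(X,Y)\ge\pi/20\big)\ge0.09 .
\end{equation}

\subsection{Few queries cannot achieve this}

\emph{A given wall is rarely exposed.} Compare the true run with the run on the function built without index $1$, using the same $X$ and the same random seed. The two runs make the same queries up to and including the first query $q$ at which $1$ is exposed. There are two cases.

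If $\ip{u_1}q>l_1(q)$, then $1$ is the unique maximizer of $a_j(q)$. At most $T$ indices have this property at some query of the true run. By exchangeability, this case has probability at most $T/n$.

Otherwise $\ip{u_1}q\in[l_1(q)-w,l_1(q)]\subset[1,\infty)$. Given $X$, each query $q$ of the reduced run and the corresponding interval are independent of $u_1$. Under $\varsigma$, for $q\ne0$, the density of $\ip uq$ is even and nonincreasing on $[0,\infty)$, so it is at most $\frac12$ on $[1,\infty)$. Since $\varsigma_X\le2\varsigma$, this case has probability at most $Tw$.

Hence any given index is exposed during the run with probability at most $T/n+Tw\le CT/d$.

\emph{An unexposed wall often excludes the output.} There is an absolute constant $b>0$ such that, for large $d$,
\begin{equation}\label{eq:wedge}
|z|\ge\sqrt d/2\ \text{ and }\ \angle(x,z)\ge\pi/20\qquad\Longrightarrow\qquad\varsigma_x(\ip uz>2)\ge b .
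\end{equation}
To see this, project $u\sim\varsigma$ onto a plane containing $x$ and $z$. The direction of the projection is uniform and independent of its length. An arc of length $\pi/40$ consists of directions that make an angle at least $\pi/2$ with $x$ and at most $\pi/2-\pi/40$ with $z$. The length times $\sqrt d$ converges in law to the norm of a planar standard Gaussian, so it exceeds $4/\sin(\pi/40)$ with probability bounded below. On the intersection of these two events, $\ip ux\le0$ and $\ip uz>2$.

\emph{Conclusion.} Let $j=\lceil5/b\rceil$, which is less than $n$ for large $d$. Let $Y^-$ be the output on the function built without the indices $1,\dots,j$. Then $Y=Y^-$ unless one of these indices is exposed in the true run. Given $X$, the vectors $u_1,\dots,u_j$ are independent of one another and of $Y^-$. If $Y=Y^-$ and the event in \eqref{eq:turn} occurs, then $Y^-$ satisfies the hypothesis of \eqref{eq:wedge} with $x=X$, while $\ip{u_i}{Y^-}\le2$ for all $i\le j$. Therefore
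\[
0.09\le CjT/d+(1-b)^j\le CjT/d+e^{-5},
\]
which gives $T\ge cd$.\qed

\end{document}
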